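\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mcH}{\mathcal H}
\newcommand{\bH}{\overline{\mathcal H}}
\newcommand{\mcB}{\mathcal B}
\newcommand{\mcC}{\mathcal C}
\newcommand{\mcN}{\mathcal N}
\newcommand{\mcS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\hG}{\widehat G}
\newcommand{\hH}{\widehat H}
\newcommand{\hL}{\widehat L}
\newcommand{\hT}{\widehat T}
\newcommand{\tot}{\mathrm{tot}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
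\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Orbital integrals and endoscopic Plancherel measures]{Orbital integrals of spherical functions\\ and endoscopic Plancherel measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a split reductive $p$-adic group with connected center. We determine the space of linear forms on the spherical Hecke algebra that is spanned by orbital integrals. It consists exactly of the finite sums of Plancherel measures of split endoscopic groups, weighted by regular functions. For these groups this solves a problem studied by Hales, Assem and Waldspurger.

We also show that an invariant distribution with bounded support is determined on the Iwahori--Hecke algebra by its values on spherical functions. This gives a dimension formula in terms of conjugacy classes in the extended affine Weyl group. There is no restriction on $p$, and the fundamental lemma is not used.
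\end{abstract}
\maketitle

\section{Introduction}

\subsection{Basic notation}
Let $F$ be a finite extension of $\mathbb Q_p$, with uniformizer $\varpi$ and with $q$ elements in its residue field. Let $G$ be a split connected reductive group over $F$, with split maximal torus $T$ and Weyl group $W$. Unless we say otherwise, \emph{the center of $G$ is connected}. Equivalently, the complex dual group $\hG\supset\hT$ has simply connected derived group. All split adjoint groups are included.

Put $X=X_*(T)=X^*(\hT)$, and let $\Phi\subset X$ be the set of roots of $\hG$. Give $K=G(\mathcal O_F)$ volume $1$. The Satake transform identifies the spherical Hecke algebra of $G(F)$ with $A=\C[X]^W$. We write $\varphi=\sum_{\mu\in X}\varphi_\mu\,\mu$ for the transform of a spherical function $f$.

\subsection{The problem}
Call an invariant distribution on $G(F)$ \emph{bounded} if its support lies in the union of the conjugates of a compact set. Let $\mcS_G\subset A^*$ be the space of restrictions of bounded distributions to spherical functions. It is also the span of the restrictions of orbital integrals; see Section~\ref{ss:newton}.

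\begin{problem}\label{problem}
Describe $\mcS_G$ in terms of the dual group. Find the dimension of the subspace coming from distributions supported on compact elements, or on unipotent elements.
\end{problem}

The orbital integral at the identity is given by Macdonald's Plancherel formula \cite{Mac}. Unipotent orbital integrals of spherical functions were studied by Hales for $\mathrm{SL}(n)$ \cite{Hales}, and by Assem for groups of small rank and for special orbits \cite{As1,As2}. Waldspurger \cite{W1} asked for a description of their span and stated conjectures about it for classical groups. He proposed to construct its elements from Plancherel measures of smaller groups by means of the fundamental lemma. For general linear groups, Braverman and Kazhdan \cite[\S5]{BK} proved that a bounded distribution is, at every finite level, a sum of distributions induced from the Bernstein centers of Levi subgroups. Already for $\mathrm{SO}(5)$ Levi subgroups do not suffice (Section~\ref{sec:examples}).

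\subsection{Endoscopic Plancherel measures}
By a \emph{split endoscopic group} of $G$ we mean a split group $H$ whose dual $\hH$ is the connected centralizer in $\hG$ of some $\kappa\in\hT$. The roots of $\hH$ form the set $\Phi_H=\{\alpha\in\Phi:\alpha(\kappa)=1\}$. We write $W_H$ for its Weyl group. There are finitely many such $\hH$, and the Levi subgroups containing $\hT$ are among them. Put
$$
 D_H(t)=\prod_{\alpha\in\Phi_H}(1-\alpha(t)),\qquad
 P_H(t)=\prod_{\alpha\in\Phi_H}(1-q^{-1}\alpha(t)).
$$
For $b\in\C[X]^{W_H}$ define
$$
 \Pi_{H,b}(\varphi)=\int_{\hT_c}\varphi(t)\,b(t)\,\frac{D_H(t)}{P_H(t)}\,dt,
$$
where $\hT_c$ is the maximal compact subgroup of $\hT$. Let $f^H$ be the spherical function on $H(F)$ with Satake transform $\varphi$. By Macdonald's formula, $\Pi_{H,b}(\varphi)$ is a nonzero constant times $(b*f^H)(1)$.

\begin{theorem}\label{T:main}
The space $\mcS_G$ is the span of the forms $\Pi_{H,b}$, where $H$ runs over the split endoscopic groups of $G$ and $b$ runs over $\C[X]^{W_H}$.
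\end{theorem}

Averaging the densities over $W$ gives an equivalent statement.

\begin{corollary}\label{C:ideal}
Let $\mathfrak J\subset A$ be the ideal spanned by the functions $\sum_{w\in W}w(bD_HP_G/P_H)$, with $H$ and $b$ as above. Then $\mcS_G$ consists of the forms $\varphi\mapsto\int_{\hT_c}\varphi\,aP_G^{-1}\,dt$ with $a\in\mathfrak J$.
\end{corollary}

\subsection{The dimension formula}
Let $I\subset K$ be the standard Iwahori subgroup, and let $\mcH=\mcH_G$ be its Hecke algebra.

\begin{theorem}\label{T:inj}
A bounded distribution that vanishes on all spherical functions vanishes on $\mcH$.
\end{theorem}

\begin{corollary}\label{C:dim}
The restrictions to $A$ of the invariant distributions supported on compact elements form a space whose dimension is the number of conjugacy classes of elements of finite order in $X\rtimes W$. For distributions supported on the union of the parahoric subgroups, one counts only the classes contained in $\Z\Phi\rtimes W$.
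\end{corollary}

The second number is an upper bound for the dimension of the span of the unipotent orbital integrals in $A^*$. It equals that dimension whenever the unipotent orbital integrals span, on $\mcH$, the invariant distributions supported on the union of the parahoric subgroups. Court\`es \cite{Cou} proved this spanning property under additional hypotheses on $G$ and $F$.

\begin{remark}
We do not solve Problem~\ref{problem} for every unramified group. If $G$ is split with disconnected center, we obtain the expansion of Theorem~\ref{T:main} only for distributions invariant under $G_{\mathrm{ad}}(F)$, for instance stable orbital integrals (Corollary~\ref{C:split}). Nonsplit groups are not treated. Nor do we discuss the particular families of distributions proposed in \cite{W1}.
\end{remark}

\subsection{Sketch of the proof of Theorem~\ref{T:main}}
On $\mcH$, bounded distributions are spanned by characters cut off to a Newton stratum. We evaluate these on spherical functions as sums over cones. These sums are additive when a Weyl chamber of $H$ is divided into Weyl chambers of $G$. Together with the Lefschetz formula on Springer fibers, this reduces the problem to truncated characters of modules for endoscopic groups which are given by the whole homology of a Kazhdan--Lusztig variety. The square-integrable modules of this kind are separated by the center and are the ones that occur in the Plancherel formula. This allows us to replace their truncated characters by central elements.

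\subsection{Outline of the paper}
Section~\ref{sec:hecke} collects facts about $\mcH$. Truncated characters are computed in Section~\ref{sec:cones} and transferred to endoscopic groups in Section~\ref{sec:KL}. Section~\ref{sec:main} proves Theorem~\ref{T:main}, and Section~\ref{sec:inj} proves Theorem~\ref{T:inj}. Section~\ref{sec:examples} shows that neither the endoscopic groups nor the weights $b$ can be omitted.

\section{The Iwahori--Hecke algebra}\label{sec:hecke}

\subsection{Some notation}
Let $\Delta\subset\Phi^+$ be the simple and the positive roots. Give $V=X\otimes\mathbb R$ a $W$-invariant scalar product. Write $v\le v'$ if $v'-v$ is a nonnegative combination of $\Delta$. Elements of $V^W$ are called \emph{central}, and the orthogonal projection of $v$ to $V^W$ is the \emph{degree} of $v$. For $t\in\hT$ define $\lambda(t)\in V$ by $(\lambda(t),\mu)=\log|\mu(t)|$.

The letter $L$ denotes a standard Levi subgroup. Its center is again connected. For dominant $\nu\in V$, let $\Delta_\nu$ be the set of simple roots orthogonal to $\nu$, and let $L_\nu$ be the corresponding Levi subgroup. For an endoscopic group $H$, put
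$$
 \Phi_H^+=\Phi_H\cap\Phi^+,\qquad W^H=\{w\in W:w\Phi_H^+\subset\Phi^+\},
$$
and let $\Delta_H$ be the base of $\Phi_H^+$. All inductions below are on the semisimple rank.

The irreducible representations of $G(F)$ with a nonzero $I$-fixed vector correspond to the simple $\mcH$-modules. Let $R(G)$ be their complex span in the Grothendieck group, and let $\Theta_\pi$ be the character of $\pi\in R(G)$. Write $i_L$ and $r_L$ for normalized parabolic induction and restriction. Identify $t\in\hT$ with the unramified character $\mu(\varpi)\mapsto\mu(t)$ of $T(F)$, and put
$$
 \ch\pi=r_T\pi=\sum_{t\in\hT}m_\pi(t)\,[t].
$$
The $t$ that occur are the \emph{exponents} of $\pi$. The exponent of the Steinberg representation satisfies $\alpha(t)=q^{-1}$ for $\alpha\in\Delta$. By the geometric lemma,
\begin{equation}\label{E:geom}
 \ch r_L\pi=\ch\pi,\qquad \ch i_L\sigma=\sum_{w\in W^L}w\ch\sigma.
\end{equation}

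The Bernstein elements $\theta_\mu$ span a subalgebra $\C[X]\subset\mcH$, and
$$
 \Theta_\pi(\theta_\mu)=\sum_t m_\pi(t)\mu(t).
$$
The center of $\mcH$ is $A$, and the spherical function with transform $\varphi$ is $\varphi\one_K$. Finally, $i_T(t)$ is irreducible whenever $P_G(t)\neq0$. This is a special case of the classification in \cite{KL}, and it uses the connectedness of the center of $G$.

\subsection{The Newton decomposition}\label{ss:newton}
The valuations of the eigenvalues of $g\in G(F)$ define a dominant vector $\nu(g)\in V$, normalized by $\nu(\mu(\varpi))=\mu$ for dominant $\mu$. This is a locally constant class function. Let $\one_\nu$ be the characteristic function of its fiber over $\nu$. An element of this fiber is conjugate to an element of $L_\nu(F)$ that has Newton point $\nu$ and stabilizes a face of a fixed alcove of $L_\nu$. Such elements form a compact set. Hence an invariant distribution is bounded if and only if it is supported on finitely many fibers. The degree of $\nu(g)$ is additive in $g$, so it defines a grading of $\mcH$.

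Put $\bH=\bH_G=\mcH/[\mcH,\mcH]$. We use the following known results.
\begin{enumerate}
\item The space $\bH$ embeds in the cocenter of $C_c^\infty(G(F))$. Its points are separated by $R(G)$, and also by orbital integrals \cite[Theorem 0]{Kaz}.
\item Choose an element $w$ of minimal length in each conjugacy class of $X\rtimes W$. The classes of the functions $\one_{IwI}$ form a basis of $\bH$, and $\nu$ is constant on each of these sets $IwI$; see \cite{HN,He}. Thus $\bH=\bigoplus_\nu\bH_\nu$, where $\bH_\nu=\one_\nu\bH$ has finite dimension.
\item The constant term gives a map $\bar r_L:\bH_G\to\bH_L$ adjoint to $i_L$. It sends $\bH_{G,\nu}$ into $\bigoplus_{\nu'\in W\nu}\bH_{L,\nu'}$, and it sends a spherical function $f$ to $f^L$. Casselman's character formula \cite{Cas}, in the integrated form used by Clozel \cite{Clo}, states that
\begin{equation}\label{E:casselman}
 \Theta_\pi(\one_\nu h)=\Theta_{r_L\pi}(\one_\nu\,\bar r_Lh),\qquad L=L_\nu.
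\end{equation}
On the right, $\one_\nu$ refers to the group $L$, for which $\nu$ is central.
\end{enumerate}

Let $\bH^\vee=\bigoplus_\nu\bH_\nu^*$ be the graded dual. By (1) and (2), it is the space of restrictions to $\mcH$ of bounded distributions. It is spanned by the orbital integrals, and also by the \emph{truncated characters} $h\mapsto\Theta_\pi(\one_\nu h)$.

\subsection{Two lemmas on exponents}
We use the Langlands classification \cite[XI.2]{BW} in the following form. An irreducible $\pi$ determines, and is determined by, a dominant vector $\lambda_\pi$ and an essentially tempered irreducible representation $\sigma_\pi$ of $L=L_{\lambda_\pi}$ with real central exponent $\lambda_\pi$. It is the unique irreducible subrepresentation of $i_L\sigma_\pi$. Every exponent $t$ of $\pi$ satisfies $\lambda(t)\le\lambda_\pi$, and $\sigma_\pi$ is the whole part of $r_L\pi$ with real central exponent $\lambda_\pi$.

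Let $d(t)$ be the reciprocal of the order of the stabilizer of $\lambda(t)$ in $W$ if $\lambda(t)$ is dominant, and let $d(t)=0$ otherwise.

\begin{lemma}\label{L:sph}
For spherical $f$ and $\pi\in R(G)$, one has $\Theta_\pi(f)=\sum_t m_\pi(t)d(t)\varphi(t)$.
\end{lemma}
\begin{proof}
We may take $\pi$ to be an irreducible constituent of $i_T(t_0)$, with $\lambda(t_0)$ dominant. Put $L=L_{\lambda(t_0)}$. The principal series $\sigma$ of $L$ attached to $t_0$ is irreducible and essentially tempered. By the Gindikin--Karpelevich formula, the Langlands subrepresentation $J$ of $i_L\sigma$ is the spherical constituent. Its exponents include the $|W_L|$ exponents of $\sigma$, counted with multiplicity. These exhaust the exponents $t$ of $i_T(t_0)$ with $d(t)\ne0$. Hence both sides equal $\varphi(t_0)$ for $\pi=J$, and both vanish otherwise.
\end{proof}

The next lemma is known; see \cite{EM,BC} for graded Hecke algebras. We recall the argument.

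\begin{lemma}\label{L:indep}
The map $\ch$ is injective on $R(G)$.
\end{lemma}
\begin{proof}
Suppose $\sum a_\pi\ch\pi=0$ is a nonempty relation among distinct irreducible representations, with all $a_\pi\neq0$. We may assume that they have the same cuspidal support. Let $\lambda$ be a longest vector among the $\lambda_\pi$, and put $L=L_\lambda$. Suppose an exponent $t$ of one of the $\pi$ has the property that $\lambda(t)$ projects to $\lambda$ in $V^{W_L}$. Then
$$
 (\lambda,\lambda)=(\lambda(t),\lambda)\le(\lambda_\pi,\lambda),
$$
so $\lambda_\pi=\lambda$. It follows that $\sum_{\lambda_\pi=\lambda}a_\pi\ch\sigma_\pi=0$. By induction $L=G$, so every $\pi$ in the relation is essentially tempered.

The Iwahori--Matsumoto involution of $\mcH$ replaces every exponent by its inverse. Applying the same argument to the transformed relation shows that $\lambda(t)$ is central for all the exponents involved. Then $i_T(t)$ is irreducible. The relation therefore has only one term, which is impossible.
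\end{proof}

\section{Truncated characters}\label{sec:cones}

\subsection{Signed cones}
Let $B\subset\Phi$ be linearly independent, and let $\lambda\in V$ be regular. Put $B^-=\{\alpha\in B:(\lambda,\alpha)<0\}$. Define $\psi_B^\lambda(v)=(-1)^{|B^-|}$ if
$$
 v=\sum_{\alpha\in B}c_\alpha\alpha,\qquad
 c_\alpha>0\ \text{ for }\alpha\in B^-,\qquad
 c_\alpha\le0\ \text{ for }\alpha\notin B^-,
$$
and $\psi_B^\lambda(v)=0$ for all other $v\in V$.

Let $C\subset V$ be an open chamber of a root subsystem of $\Phi$. Write $\Delta(C)$ for its base, and $\Delta(C)_\nu$ for the subset orthogonal to $\nu$. Langlands' combinatorial lemma, in the form \cite[Lemma 6.3]{Art}, says that
\begin{equation}\label{E:langlands}
 \sum_{\nu\in\overline C}\psi^\lambda_{\Delta(C)_\nu}(v-\nu)=\one_C(\lambda),\qquad v\in V.
\end{equation}
Each face of $\overline C$ contributes at most one term, namely the one where $\nu$ is the orthogonal projection of $v$ to the span of that face.

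The following additivity is a case of the valuation property studied in \cite[Appendix A]{GKM}.

\begin{lemma}\label{L:add}
Let $C'$ be a chamber of a root subsystem $\Psi\subset\Phi$. Then
$$
 \sum_{C\subset C'}\psi^\lambda_{\Delta(C)}=\psi^\lambda_{\Delta(C')},
$$
where $C$ runs over the chambers of $\Phi$ contained in $C'$.
\end{lemma}
\begin{proof}
Both sides vanish outside the span of $\Phi$, so let $v$ lie in that span. Summing \eqref{E:langlands} over $C$ and comparing with \eqref{E:langlands} for $C'$ gives
$$
 \sum_{\nu\in\overline{C'}}\Bigl(\ \sum_{C\subset C',\ \nu\in\overline C}
 \psi^\lambda_{\Delta(C)_\nu}-\psi^\lambda_{\Delta(C')_\nu}\Bigr)(v-\nu)=0.
$$
Fix $\nu$. The chambers in the inner sum correspond bijectively to the chambers of $\Phi\cap\nu^\perp$ contained in the chamber of $\Psi\cap\nu^\perp$ with base $\Delta(C')_\nu$. By induction, the bracket vanishes if $\nu$ is not central. If $\nu$ is central and nonzero, then $v-\nu$ lies outside the span of $\Phi$. Only the term $\nu=0$ remains, and its vanishing is the assertion.
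\end{proof}

The function $\psi_B^\lambda$ depends only on the chamber containing $\lambda$. For $t\in\hT$, let $\psi_B^t$ be its average over the chambers of $\Phi$ whose closures contain $\lambda(t)$. If $B$ lies in a subsystem $\Psi$, we may equally average over the corresponding chambers of $\Psi$. Indeed, the stabilizer of $\lambda(t)$ in $W(\Psi)$ acts on both sets of chambers, and transitively on the second.

\subsection{The explicit formulas}
Fix a strictly dominant $\rho\in V$.

\begin{proposition}\label{P:formula}
Let $\pi\in R(G)$ and let $\nu\in V$ be dominant. For spherical $f$ and for $\mu\in X$,
\begin{align}
 \Theta_\pi(\one_\nu f)&=\sum_t m_\pi(t)\sum_{\xi\in X}\varphi_\xi\,\xi(t)\,\psi^t_{\Delta_\nu}(\xi-\nu),\label{E:spherical}\\
 \Theta_\pi(\one_\nu\theta_\mu)&=\sum_{w\in W}\Theta_\pi(\theta_{w^{-1}\mu})\,\psi^{w^{-1}\rho}_{\Delta_\nu}(w^{-1}\mu-\nu).\label{E:theta}
\end{align}
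\end{proposition}
\begin{proof}
Suppose first that $L=L_\nu$ is proper. Then \eqref{E:spherical} follows from \eqref{E:casselman}, \eqref{E:geom} and the formula for $L$. For \eqref{E:theta}, note that \eqref{E:geom} gives $\bar r_L\theta_\mu=\sum_{u\in W^L}\theta_{u^{-1}\mu}$ in $\bH_L$. Apply the formula for $L$ to each term and write $w=uy$ with $y\in W_L$. For $\alpha\in\Delta_\nu$, the roots $y\alpha$ and $uy\alpha$ have the same sign. This gives \eqref{E:theta}.

It remains to treat central $\nu$. We may assume that $f$ is homogeneous, of degree $z$. Then both sides of \eqref{E:spherical} vanish for central $\nu\ne z$. So it suffices to compare the sums of the two sides over all dominant $\nu$. On the left we get $\Theta_\pi(f)$. On the right, \eqref{E:langlands} gives $\sum_t m_\pi(t)d(t)\varphi(t)$. These agree by Lemma~\ref{L:sph}.

The element $\theta_\mu$ is homogeneous too. When the right side of \eqref{E:theta} is summed over $\nu$, only $w=1$ survives, by \eqref{E:langlands}. The sum is $\Theta_\pi(\theta_\mu)$, as required.
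\end{proof}

\section{Standard modules and endoscopic groups}\label{sec:KL}

\subsection{The Kazhdan--Lusztig classification}
A \emph{parameter} is a pair $(s,e)$, where $s\in\hG$ is semisimple, $e\in\Lie\hG$ and $\Ad(s)e=q^{-1}e$. Let $\mcB_e^s$ be the variety of Borel subgroups $B'\subset\hG$ with $s\in B'$ and $e\in\Lie B'$. For $t\in\hT$, let $\mcB_e^s(t)$ be the open and closed subvariety where $s$ has image $t$ under the canonical map $B'\to\hT$. Here the roots of $B'$ are identified with $\Phi^+$. Write $m^G_{s,e}(t)$ for the Euler characteristic of $\mcB_e^s(t)$. These definitions make sense for any connected reductive group.

Call $(s,e)$ \emph{discrete} if it does not come from a proper Levi subgroup of $\hG$. We use the following results. They are normalized so that a regular $e$ corresponds to a twist of the Steinberg representation.
\begin{enumerate}
\item[(a)] The space $M(s,e)=H_*(\mcB_e^s,\C)$ is concentrated in even degrees. It is an $\mcH$-module with a commuting action of the component group $\pi_0(Z_{\hG}(s,e))$. Its generalized $t$-weight space for $\C[X]$ is $H_*(\mcB_e^s(t),\C)$. As $(s,e)$ varies, the multiplicity spaces of the irreducible representations of the component group span $R(G)$. See \cite{KL} and \cite[Chapter 8]{CG}.
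\item[(b)] The essentially square-integrable representations in $R(G)$ are the constituents of the modules $M(s,e)$ with $(s,e)$ discrete \cite[Theorem 8.3]{KL}. For a discrete parameter, $e$ lies in the open $Z_{\hG}(s)$-orbit of its eigenspace. So the conjugacy class of $s$ determines that of $(s,e)$.
\item[(c)] For discrete $(s,e)$, the formal degrees of the constituents of $M(s,e)$ are proportional to their multiplicities in $M(s,e)$. These multiplicities are the dimensions of the corresponding representations of the component group. For adjoint groups this is due to Reeder \cite{Ree} in exceptional types, and is contained in Opdam's formal degree theorem \cite{Opd} in general. When the center is connected, each of these representations is an unramified twist of a representation of $G_{\mathrm{ad}}(F)$, so the statement carries over.
\end{enumerate}

\subsection{A fixed point formula}
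For semisimple $\kappa\in Z_{\hG}(s,e)$, let $M_\kappa(s,e)\in R(G)$ be the class with character $h\mapsto\tr(\kappa h\mid M(s,e))$. Every component of $Z_{\hG}(s,e)$ contains a semisimple element, so these classes span $R(G)$. By Steinberg's theorem, $\hH=Z_{\hG}(\kappa)$ is connected. After conjugation we may assume $\kappa\in\hT$. Then $H$ is a split endoscopic group and $(s,e)$ is a parameter for $H$. Conversely, every parameter for $H$ gives such a class.

The use of fixed points to describe endoscopic lifting goes back to \cite{ABV}.

\begin{lemma}\label{L:fixed}
One has $\ch M_\kappa(s,e)=\sum_{w\in W^H}\sum_t m^H_{s,e}(t)\,[wt]$.
\end{lemma}
\begin{proof}
By (a) and the Lefschetz formula, the coefficient of $[t']$ on the left is the Euler characteristic of the $\kappa$-fixed part of $\mcB_e^s(t')$. The $\kappa$-fixed part of the flag variety of $\hG$ is a disjoint union of $\hH$-orbits indexed by $w\in W^H$. The orbit indexed by $w$ contains the Borel subgroup with roots $w^{-1}\Phi^+$, and $B'\mapsto B'\cap\hH$ maps it isomorphically onto the flag variety of $\hH$. This map respects the conditions imposed by $s$ and $e$. If $s$ has image $t$ for $B'\cap\hH$, then it has image $wt$ for $B'$.
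\end{proof}

Let $R^{\tot}(G)\subset R(G)$ be the span of the modules $M(s,e)$. We call them \emph{total} modules.

\begin{lemma}\label{L:total}
The spaces $R^{\tot}$ are preserved by unramified twists, by $i_L$ and by $r_L$. If $(s,e)$ is a parameter for $L$, then $M(s,e)=i_LM^L(s,e)$ in $R(G)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{L:indep} it suffices to compare exponents. The assertion on twists is then clear. For induction, take $\kappa$ generic in the connected center of $\hL$. It acts trivially on homology, and we compare Lemma~\ref{L:fixed} with \eqref{E:geom}.

For restriction, project $\mcB_e^s$ to the variety of parabolic subgroups of the type of $\hL$. At a point of the image, passing to the Levi quotient gives a parameter $(s',e')$ for $L$, defined up to conjugacy. The fiber is the variety $\mcB_{e'}^{s'}$ for $L$, compatibly with the decompositions by $t$. Finitely many classes $(s',e')$ occur, each over a constructible set $Y_{s',e'}$. Taking Euler characteristics with compact support gives
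$$
 r_LM(s,e)=\sum\chi_c(Y_{s',e'})\,M^L(s',e').\qedhere
$$
\end{proof}

\subsection{Transfer of truncated characters}
Let $H$ be a split endoscopic group, let $(s,e)$ be a parameter for $H$, and let $\nu\in V$ be orthogonal to $\Phi_H$. For $\varphi\in\C[X]^{W_H}$ put
$$
 E_H(s,e,\nu)(\varphi)=\sum_t m^H_{s,e}(t)\sum_{\xi\in X}\varphi_\xi\,\xi(t)\,\psi^t_{\Delta_H}(\xi-\nu).
$$
A split endoscopic group of a Levi subgroup of $G$ is a split endoscopic group of $G$. So is a Levi subgroup of a split endoscopic group. In both cases, multiply $\kappa$ by a generic element of the connected center of the dual Levi subgroup.

\begin{proposition}\label{P:transfer}
The space $\mcS_G$ is the span of the restrictions to $A$ of the forms $E_H(s,e,\nu)$.
\end{proposition}
\begin{proof}
First let $\nu$ be central in $G$. Insert Lemma~\ref{L:fixed} into \eqref{E:spherical}, and replace $\xi$ by $w\xi$. Since $\varphi$ and $\nu$ are $W$-invariant, we get
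$$
 \Theta_{M_\kappa(s,e)}(\one_\nu f)=\sum_t m^H_{s,e}(t)\sum_\xi\varphi_\xi\,\xi(t)\sum_{w\in W^H}\psi^t_{w^{-1}\Delta}(\xi-\nu).
$$
The sets $w^{-1}\Delta$ are the bases of the chambers of $\Phi$ inside the dominant chamber of $\Phi_H$. By Lemma~\ref{L:add},
\begin{equation}\label{E:transfer}
 \Theta_{M_\kappa(s,e)}(\one_\nu f)=E_H(s,e,\nu)(\varphi).
\end{equation}

By Section~\ref{ss:newton}, the forms $h\mapsto\Theta_\sigma(\one_\nu\bar r_Lh)$, with $\nu$ dominant, $L=L_\nu$ and $\sigma\in R(L)$, lie in $\bH^\vee$ and span it. We may take $\sigma=M^L_\kappa(s,e)$. Formula \eqref{E:transfer} for $L$ identifies their spherical restrictions with the forms $E_H(s,e,\nu)$ for dominant $\nu$. Every such form occurs, because $\nu\perp\Phi_H$ implies $\hH\subset\hL_\nu$.

For arbitrary $\nu\perp\Phi_H$, choose $w\in W$ with $w\nu$ dominant. Modifying $w$ by the stabilizer of $w\nu$, we can also arrange that $w\Phi_H^+\subset\Phi^+$. Conjugating $(H,s,e,\nu)$ by $w$ does not change the restriction of $E_H(s,e,\nu)$ to $A$.
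\end{proof}

\section{Proof of Theorem~\ref{T:main}}\label{sec:main}

\subsection{A quotient of the cocenter}
Let $\mcN_G\subset\bH_G$ be the annihilator of $R^{\tot}(G)$, and put $\mcC_G=\bH_G/\mcN_G$. The center preserves $\mcN_G$, since $\Theta_{M(s,e)}(bh)=b(s)\Theta_{M(s,e)}(h)$ for $b\in A$. By Lemma~\ref{L:total}, $\bar r_L$ induces a map $\mcC_G\to\mcC_L$.

\begin{lemma}\label{L:graded}
The subspace $\mcN_G$ is preserved by every $\one_\nu$.
\end{lemma}
\begin{proof}
Let $h\in\mcN_G$. If $L=L_\nu$ is proper, then $\one_\nu\bar r_Lh\in\mcN_L$ by induction. Hence $\one_\nu h\in\mcN_G$, by \eqref{E:casselman} and Lemma~\ref{L:total}. So the sum of the components of $h$ with central $\nu$ also lies in $\mcN_G$. These components have distinct degrees, and $\mcN_G$ is preserved by multiplication by unramified characters. Each of them therefore lies in $\mcN_G$.
\end{proof}

Thus $\mcC_G=\bigoplus_\nu\mcC_{G,\nu}$, with finite-dimensional summands. Its graded dual $\mcC_G^\vee$ consists of the elements of $\bH^\vee$ that vanish on $\mcN_G$.

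Let $\tau_G(h)=h(1)$. Let $Y_L$ be the set of classes of discrete parameters $y$ for $L$ such that $M^L(y)$ has unitary central character. It is a finite union of compact tori. In the Plancherel formula \cite{W2}, the density at $i_L\delta$ is the formal degree of $\delta$ times a factor that depends only on $L$ and on the cuspidal support of $\delta$. Collecting the $\delta$ with a given parameter and using (b) and (c), we obtain
\begin{equation}\label{E:plancherel}
 \tau_G(h)=\sum_L\int_{Y_L}\Theta_{M^L(y)}(\bar r_Lh)\,dm_L(y),\qquad h\in\mcH.
\end{equation}
Here the $m_L$ are finite positive measures, and $m_G$ has full support.

\begin{lemma}\label{L:tau}
For $b\in A$, the form $h\mapsto\tau_G(bh)$ belongs to $\mcC_G^\vee$.
\end{lemma}
\begin{proof}
It vanishes on $\mcN_G$ by \eqref{E:plancherel}. Since $b\in\mcH$ has compact support, it vanishes on all but finitely many of the functions $\one_{IwI}$. Hence it vanishes on all but finitely many $\bH_\nu$.
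\end{proof}

\subsection{Decomposition over Levi subgroups}

\begin{proposition}\label{P:levi}
Each of the following families spans $\mcC_G^\vee$. In both, $L$ runs over the standard Levi subgroups, including $G$.
\begin{enumerate}
\item The forms $h\mapsto\Theta_{M^L(s,e)}(\one_\nu\bar r_Lh)$, with $\nu$ central for $L$.
\item The forms $h\mapsto\tau_L(b\,\bar r_Lh)$, with $b\in\C[X]^{W_L}$.
\end{enumerate}
\end{proposition}

For the second family we use the argument by which Braverman and Kazhdan treat the full cocenter of a general linear group \cite[\S5]{BK}. It consists of interpolation by central elements followed by descent to Levi subgroups.

\begin{proof}
Both families lie in $\mcC_G^\vee$, by Lemmas~\ref{L:graded} and~\ref{L:tau} for $L$. By definition, the total modules separate the points of the finite-dimensional space $\mcC_{G,\nu}$. Their truncated characters therefore span $\mcC_G^\vee$. By \eqref{E:casselman} and Lemma~\ref{L:total}, so does the first family.

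Let $\mcC'\subset\mcC_G$ be the common kernel of the maps $\bar r_L$ with $L\ne G$. It is a graded subspace. By \eqref{E:casselman} and Lemma~\ref{L:total}, $\mcC'_\nu=0$ unless $\nu$ is central.

We claim that the forms $h\mapsto\tau_G(bh)$ separate the points of $\mcC'_\nu$. Suppose they all vanish at $h\in\mcC'_\nu$. In \eqref{E:plancherel} for $bh$ only the term $L=G$ survives, so
$$
 \int_{Y_G}b(s)\,\Theta_{M(s,e)}(h)\,dm_G(s,e)=0\qquad\text{for all }b\in A.
$$
By (b), the algebra $A$ separates the points of $Y_G$. Its restriction to $Y_G$ is closed under complex conjugation, because $A$ is preserved by the involution of $\mcH$ and the representations in question are unitary. By the Stone--Weierstrass theorem, the continuous function $\Theta_{M(s,e)}(h)$ vanishes on $Y_G$. Since $h$ is homogeneous, it then vanishes at every discrete parameter. It vanishes at the other parameters too, since their total modules are properly induced from total modules. Thus $h=0$, which proves the claim.

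Only the component of $b$ of degree $-\nu$ contributes to $\tau_G(bh)$ for $h\in\mcC'_\nu$. That component gives a form vanishing on the other summands of $\mcC'$. Consequently, given $\ell\in\mcC_G^\vee$, there is $b\in A$ such that $\ell'(h)=\ell(h)-\tau_G(bh)$ vanishes on $\mcC'$.

The restriction of $\ell'$ to $\mcC_{G,\nu}$ is zero for almost all $\nu$. For every $\nu$ it factors through the map
$$
 (\bar r_L)_L:\ \mcC_{G,\nu}\longrightarrow\bigoplus_{L\ne G}\ \bigoplus_{\nu'\in W\nu}\mcC_{L,\nu'}.
$$
Extend each of the resulting forms to the target. Different $\nu$ involve different summands of the spaces $\mcC_L$. Hence $\ell'=\sum_{L\neq G}\ell_L\circ\bar r_L$ with $\ell_L\in\mcC_L^\vee$. Induction and the transitivity of $\bar r_L$ complete the proof.
\end{proof}

\subsection{End of the proof of Theorem~\ref{T:main}}
Let $H$ be a split endoscopic group. We claim that the two families
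\begin{equation}\label{E:families}
 E_L(s,e,\nu)\qquad\text{and}\qquad\Pi_{L,b},
\end{equation}
with $L$ a standard Levi subgroup of $H$, span the same space of forms on $\C[X]^{W_H}$.

If $H$ has connected center, restrict the two families of Proposition~\ref{P:levi} for $H$ to spherical functions. By \eqref{E:spherical} and Macdonald's formula, we get the families \eqref{E:families}, up to nonzero constants.

In general, choose a finite central covering $\hH'\to\hH$ such that $\hH'$ is connected and has simply connected derived group. Its character lattice $X'$ contains $X$ with finite index. Every parameter for a Levi subgroup of $H$ lifts to the corresponding subgroup of $\hH'$, with the same variety $\mcB_e^s$. So the first family for $H'$ restricts to the first family for $H$. The Fourier series of $D_L/P_L$ is supported in $\Z\Phi_L\subset X$. For $\varphi\in\C[X]$, the value $\Pi_{L',b}(\varphi)$ therefore depends only on the component of $b\in\C[X']$ in $\C[X]$. So the second family for $H'$ restricts to the second family for $H$. This proves the claim.

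Now restrict to $A$ and sum over all $H$. The groups $L$ that occur are again split endoscopic groups of $G$. By Proposition~\ref{P:transfer}, the first families together span $\mcS_G$. Hence so do the second families. \qed

\subsection{Groups with disconnected center}

\begin{corollary}\label{C:split}
Let $G$ be any split connected reductive group, and let $\ell$ be a bounded distribution invariant under $G_{\mathrm{ad}}(F)$. Then the restriction of $\ell$ to spherical functions is a finite sum of forms $\Pi_{H,b}$.
\end{corollary}
\begin{proof}
Embed $G$ in the split group $\widetilde G=(G\times T)/Z(G)$, whose center is connected. The two groups have the same root system and the same subsystems $\Phi_H$, and $X\subset\widetilde X$. The direct image of $\ell$ is a bounded invariant distribution on $\widetilde G(F)$.

For $\mu\in X$ we have $\widetilde K\mu(\varpi)\widetilde K\cap G(F)=K\mu(\varpi)K$, and the characteristic functions of the two double cosets have the same Satake transform. Apply Theorem~\ref{T:main} to $\widetilde G$ and restrict to $\C[X]^W$. As above, each weight $b$ may be replaced by its component in $\C[X]$.
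\end{proof}

\section{Proof of Theorem~\ref{T:inj}}\label{sec:inj}

\subsection{The Bernstein elements span the cocenter}
We use the combinatorial lemma of Bernstein, Deligne and Kazhdan \cite{BDK}. It provides rational numbers $c_L$ such that the operator
$$
 Q=1-\sum_{L\ne G}c_L\,i_Lr_L
$$
on $R(G)$ annihilates every class induced from a proper Levi subgroup.

\begin{lemma}\label{L:span}
The map $\C[X]\to\bH$ is surjective.
\end{lemma}
\begin{proof}
Fix a degree $z$. Let $\ell$ be a linear form on the part of $\bH$ of degree $z$ that vanishes on all $\theta_\mu$ of that degree. We must show that $\ell=0$.

Let $h\in\bH$ have degree $z$. By induction, for $L\neq G$ the class $\bar r_Lh$ is represented by some $a_L\in\C[X]$ of degree $z$. Put $h'=h-\sum c_La_L$. Then $\Theta_\pi(h')=\Theta_{Q\pi}(h)$ for all $\pi$. So $\bar r_Lh'=0$ for $L\ne G$, and \eqref{E:casselman} gives $h'\in\bH_z$. On this finite-dimensional space, $\ell$ agrees with some $\Theta_\pi$. Putting $\pi'=Q\pi$, we obtain
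$$
 \ell(h)=\ell(h')=\Theta_{\pi'}(h)\qquad\text{for all $h$ of degree $z$.}
$$

Let $\widehat Z$ be the connected center of $\hG$, and let $\hT_1=\hT\cap\hG_{\mathrm{der}}$. Regard $z$ as a character of $\widehat Z$. Twisting by $\zeta\in\widehat Z$ multiplies traces in degree $z$ by $z(\zeta)$. Since $\hT=\widehat Z\hT_1$, we may twist the constituents of $\pi'$ and rescale their coefficients so that all exponents lie in $\hT_1$. By averaging over the finite group $\widehat Z\cap\hT_1$, we may also assume that $\Theta_{\pi'}(\theta_\mu)=0$ unless $\mu$ and $z$ agree on that group. Neither step changes the traces in degree $z$.

If $\mu$ and $z$ agree on $\widehat Z\cap\hT_1$, then $\mu$ agrees on $\hT_1$ with some $\mu'\in X$ of degree $z$. In that case $\Theta_{\pi'}(\theta_\mu)=\ell(\theta_{\mu'})=0$. Thus $\ch\pi'=0$, and Lemma~\ref{L:indep} gives $\pi'=0$.
\end{proof}

\subsection{End of the proof}
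Let $\ell\in\bH^\vee$ vanish on spherical functions, and put $g(\mu)=\ell(\theta_\mu)$. By Lemma~\ref{L:span}, it suffices to prove that $g=0$.

Write $P_G=\sum_\xi p_\xi\,\xi$. The two elements
$$
 P_G\theta_\mu\qquad\text{and}\qquad P_G\Bigl(\sum_{w\in W}\theta_{w\mu}\Bigr)\one_K
$$
have the same trace on every simple module. Indeed, either $P_G$ acts on the module by zero, or the module is a full principal series. So the two elements are equal in $\bH$. The second is spherical, and therefore
\begin{equation}\label{E:difference}
 \sum_\xi p_\xi\,g(\mu+\xi)=0\qquad(\mu\in X).
\end{equation}

Next, $\ell$ is a finite sum of truncated characters. If the term indexed by $w$ in \eqref{E:theta} is nonzero, then $\mu-w\nu=\sum_{\alpha\in\Delta_\nu}c_\alpha\,w\alpha$, where $c_\alpha>0$ if $w\alpha$ is negative and $c_\alpha\le0$ if $w\alpha$ is positive. Hence $\mu\le w\nu$. The support of $g$ thus lies in finitely many translates of the cone spanned by $-\Delta$.

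Choose a linear function $\eta$ on $V$ that is injective on $X$ and positive on $\Delta$. If $g\ne0$, then $\eta$ attains its maximum on the support of $g$ at a unique point $\mu_0$. Let $\xi_0$ minimize $\eta$ on the support of $P_G$. For $\mu=\mu_0-\xi_0$, equation \eqref{E:difference} reads $p_{\xi_0}g(\mu_0)=0$. This is a contradiction. \qed

\begin{proof}[Proof of Corollary~\ref{C:dim}]
The compact elements form the fiber $\nu=0$. By Theorem~\ref{T:inj}, the first space is therefore isomorphic to $\bH_0^*$. An element of $X\rtimes W$ has Newton point $0$ exactly when it has finite order, so Section~\ref{ss:newton}(2) gives the dimension.

The union of the parahoric subgroups consists of the compact elements in the kernel of the Kottwitz homomorphism $G(F)\to X/\Z\Phi$. On $IwI$ this homomorphism equals the class of $w$. This gives the second assertion.
\end{proof}

\section{The groups $\mathrm{SO}(5)$ and $G_2$}\label{sec:examples}

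\subsection{Necessity of endoscopic groups}
Let $G=\mathrm{SO}(5)$. Then $\hG=\mathrm{Sp}(4)$, $X=\Z\epsilon_1\oplus\Z\epsilon_2$, and the roots are $\pm2\epsilon_i$ and $\pm\epsilon_1\pm\epsilon_2$. There is one split endoscopic group $H$ that is not a Levi subgroup. It has $\Phi_H=\{\pm2\epsilon_1,\pm2\epsilon_2\}$.

Define $s\in\hT$ by $\epsilon_1(s)=\epsilon_2(s)=q^{-1/2}$. Exactly three factors of $P_G$ vanish at $s$, namely those for $-2\epsilon_1$, $-2\epsilon_2$ and $-\epsilon_1-\epsilon_2$. A proper Levi subsystem contains at most one of these roots. Also, $D_G$ vanishes to order two at $s$. Hence every element of $\mathfrak J$ that comes from Levi subgroups, including $G$, vanishes to order at least two at $s$.

On the other hand, $D_HP_G/P_H$ is $W$-invariant, lies in $\mathfrak J$, and vanishes to order one at $s$. Thus $\Pi_{H,1}$ is a combination of orbital integrals of $G$, but it is not a sum of weighted Plancherel measures of Levi subgroups.

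\subsection{Necessity of the weights}
Let $G$ be of type $G_2$. The classes of finite order in $X\rtimes W$ above the class of $w\in W$ correspond to the orbits of the centralizer of $w$ on the torsion subgroup of $X/(1-w)X$. There is one orbit for the identity, one for each of the two classes of reflections, and one for the rotation of order $6$. There are two orbits for the rotation of order $3$, and two for $-1$.

By Corollary~\ref{C:dim}, the distributions supported on compact elements give a subspace of $A^*$ of dimension $8$. Up to conjugacy there are only six subsystems $\Phi_H$:
$$
 \emptyset,\quad A_1,\quad \widetilde A_1,\quad A_1\times\widetilde A_1,\quad A_2,\quad G_2.
$$
So the forms $\Pi_{H,1}$ do not span this subspace. Nonconstant weights $b$ are needed even for distributions supported on compact elements.

\end{document}
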